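\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\sC}{\mathbb{C}}
\newcommand{\sD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\qinf}{\overline{\mathbb{Q}}_{\geq 0}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\sa}{\operatorname{opt}^{\mathrm{SA}}_k}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Set}{\operatorname{Set}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\id}{\mathrm{id}}
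\newcommand{\Ex}{\operatorname{E}}
\newcommand{\ptup}[1]{\operatorname{tup}(#1)_{>0}}
\newcommand{\VCSP}{\textup{VCSP}(\cC,-)}

\title{General-valued CSPs seen from the other side,\\ without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carbonnel, Romero, and \v{Z}ivn\'y [FOCS'18/SICOMP'22] classified the general-valued constraint satisfaction problems (VCSPs) of bounded arity with a restricted left-hand side: unless FPT $=$ W[1], the tractable ones are those of bounded treewidth modulo valued equivalence. Their proof develops a theory of inverse fractional homomorphisms and valued cores on top of linear programming duality.

We give a short proof of the full classification that works straight from the definition of equivalence. The same method gives a short proof of their description of the structures for which the $k$-th level of the Sherali-Adams hierarchy is tight.
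\end{abstract}

\section{Introduction}

\subsection{Constraint Satisfaction Problems}

An instance of the constraint satisfaction problem (CSP) asks whether one relational structure maps homomorphically to another. A \emph{structural} restriction confines the first structure to a class $\cC$ and leaves the second free. Dalmau, Kolaitis, and Vardi~\cite{DKV} showed that the problem is tractable if $\cC$ has bounded treewidth modulo homomorphic equivalence. Grohe~\cite{Grohe} proved the converse for recursively enumerable classes of bounded arity, assuming FPT $\neq$ W[1].

\subsection{General-valued Constraint Satisfaction Problems}

In the valued problem, tuples carry rational or infinite weights, and one wants the least cost of a mapping between the two structures. Two left-hand sides are \emph{equivalent} if they have the same optimum against every right-hand side. Carbonnel, Romero, and \v{Z}ivn\'y~\cite{CRZ} proved that the classification above extends to $\VCSP$ with this notion of equivalence.

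Their proof first uses Motzkin's transposition theorem to express equivalence through distributions over mappings, called inverse fractional homomorphisms. It then defines cores in these terms and shows that they are unique, computable, and admit a certain weighting of their tuples. The weighting is combined with Grohe's construction to get hardness, and the distributions are used to analyse the Sherali-Adams relaxation.

\subsection{Contributions}

\paragraph{(1) Complexity classification}
We reprove the classification (Theorem~\ref{thm:main}) with no fractional homomorphisms, no duality, and no need to compute cores or to prove them unique. The main observation is that \emph{any table of costs on the tuples of $\sA$ is itself a right-hand side}, so the definition of equivalence can be applied to it (Lemma~\ref{lem:transfer}). Taking the table of local costs of an LP solution gives tractability. For hardness, we take a smallest structure equivalent to $\sA$. Merging any two of its elements changes some optimum, and the sum of the right-hand sides that witness this is what the reduction needs (Lemma~\ref{lem:core}).

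The whole proof is in Sections~\ref{sec:equiv} and~\ref{sec:compl}. It relies on three outside results, all also used in~\cite{CRZ}: the Excluded Grid Theorem, the W[1]-hardness of the clique problem, and polynomial-time linear programming.

\paragraph{(2) Power of Sherali-Adams}
Section~\ref{sec:sa}, which is not needed for the classification, reproves the second main result of~\cite{CRZ} (Theorem~\ref{thm:sa}). We deduce the required bramble from the Seymour--Thomas theorem instead of adapting that theorem's proof, and a translation argument replaces the counting of partial homomorphisms. We do not treat the results of~\cite{CRZ} on search and recognition problems.

\subsection{Related work}

Both theorems are due to~\cite{CRZ}, and we know of no other proof of either. Later work on approximation~\cite{RWZ,MWZ} and on promise problems~\cite{BBD} also compares left-hand sides through Farkas' lemma.

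Several of our ingredients have precedents. Lemma~\ref{lem:transfer} is a weighted form of the remark in~\cite[Section~3]{CRZ} that equivalence implies homomorphic equivalence. Lemma~\ref{lem:core} takes over the role of the weighting in~\cite[Section~3.2]{CRZ}. Its proof mirrors the way Thapper and \v{Z}ivn\'y~\cite[Section~2.4]{TZ16} add up instances when comparing their right-hand side cores with those of Huber, Krokhin, and Powell~\cite{HKP}. Encoding a clique along a grid minor is the method of~\cite{GSS,Grohe}, which we use in a form close to the embeddings of Marx~\cite{Marx}. Lemma~\ref{lem:round} is folklore; see, e.g.,~\cite{WJ}. The two parity constructions in Section~\ref{sec:sa} come from~\cite{CRZ}, the second going back to Atserias, Bulatov, and Dalmau~\cite{ABD}. Uniform distributions on the solutions of linear systems are a standard source of Sherali-Adams gaps; see, e.g.,~\cite{TZ17}.

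\section{Preliminaries}

Let $\qinf=\mathbb{Q}_{\geq0}\cup\{\infty\}$, with the convention $0\cdot\infty=0$. All probabilities are rational.

\paragraph{Valued structures}
Let $\sigma$ be a finite set of function symbols $f$ with arities $\ar(f)$. A \emph{valued $\sigma$-structure} $\sA$ consists of a finite non-empty universe $A$ and functions $f^\sA:A^{\ar(f)}\to\qinf$ for $f\in\sigma$, given as tables. We simply say \emph{structure}, and structures that occur together have the same signature.

A pair $(f,\bx)$ with $f^\sA(\bx)>0$ is a \emph{positive tuple}, and the set $\Set(\bx)$ of entries of $\bx$ is its \emph{scope}. The positive tuples form the set $\ptup{\sA}$. A mapping $h:A\to B$ is a \emph{homomorphism} from $\sA$ to $\sB$ if $(f,h(\bx))\in\ptup{\sB}$ for all $(f,\bx)\in\ptup{\sA}$.

\paragraph{VCSPs}
The cost of an arbitrary mapping $h:A\to B$ is
\[
\cost_{\sA\to\sB}(h)=\sum_{(f,\bx)\in\ptup{\sA}}f^\sA(\bx)\,f^\sB(h(\bx)).
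\]
The least cost is $\opt(\sA,\sB)$, and mappings that attain it are \emph{optimal}. For a class $\cC$ of structures, whose signatures may differ, $\VCSP$ is the problem of computing $\opt(\sA,\sB)$ given $\sA\in\cC$ and any $\sB$. Its parameterised version $p$-$\VCSP$ is in FPT if it can be solved in time $F(|\sA|)\cdot|\sB|^{O(1)}$ for a computable $F$, where $|\cdot|$ is the encoding size. We use that deciding whether a graph has a $k$-clique, parameterised by $k$, is W[1]-hard~\cite{DF}.

\paragraph{Treewidth of a valued structure}
A \emph{tree decomposition} of a graph is a tree whose nodes carry sets of vertices, called \emph{bags}, such that each edge lies in a bag and the nodes whose bags contain a given vertex form a non-empty subtree. Every clique then lies in a bag. The \emph{treewidth} is the least $k$ for which some decomposition has all bags of size at most $k+1$.

The \emph{Gaifman graph} $G(\sA)$ has vertex set $A$, with two distinct elements adjacent if they lie in a common scope. Its treewidth is denoted by $\tw(\sA)$.

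\begin{theorem}[Excluded Grid Theorem~\cite{RS}]\label{thm:grid}
For every $k$, each graph of sufficiently large treewidth has a $(k\times k)$-grid minor. That is, it has disjoint non-empty connected vertex sets $V_{ij}$, $1\leq i,j\leq k$, with an edge between $V_{ij}$ and $V_{i'j'}$ whenever $|i-i'|+|j-j'|=1$.
\end{theorem}

\section{Equivalence for valued structures}\label{sec:equiv}

\begin{definition}
Structures $\sA$ and $\sA'$ are \emph{equivalent}, written $\sA\equiv\sA'$, if $\opt(\sA,\sC)=\opt(\sA',\sC)$ for every structure $\sC$. A \emph{core} of $\sA$ is a structure with the fewest elements among those equivalent to $\sA$.
\end{definition}

Cores trivially exist. They are the same structures as the cores of~\cite{CRZ} (see Section~7.1 there), but our proofs use only the definition above.

\begin{lemma}\label{lem:transfer}
Let $\sA\equiv\sA'$ and let $c:\ptup{\sA}\to\qinf$ be such that the right-hand sum below is finite. Then there is a homomorphism $s$ from $\sA'$ to $\sA$ with
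\[
\sum_{(f,\by)\in\ptup{\sA'}}f^{\sA'}(\by)\,c(f,s(\by))\ \leq\sum_{(f,\bx)\in\ptup{\sA}}f^\sA(\bx)\,c(f,\bx).
\]
\end{lemma}

\begin{proof}
Define $\sC$ on the universe $A$ by $f^\sC(\bx)=c(f,\bx)$ if $(f,\bx)\in\ptup{\sA}$, and $f^\sC(\bx)=\infty$ otherwise. The right-hand sum is $\cost_{\sA\to\sC}(\id)$, which is at least $\opt(\sA,\sC)=\opt(\sA',\sC)$. Let $s$ be an optimal mapping from $\sA'$ to $\sC$. Its cost is finite, so it is a homomorphism from $\sA'$ to $\sA$ and its cost is the left-hand sum.
\end{proof}

\begin{lemma}\label{lem:core}
Let $\sA'$ be a core of $\sA$. There is a structure $\sC$ with universe $A'$ such that
\begin{enumerate}[(a)]
\item the identity is an optimal mapping from $\sA'$ to $\sC$, and has finite cost;
\item for every optimal mapping $h$ from $\sA$ to $\sC$ there is a homomorphism $s$ from $\sA'$ to $\sA$ with $h\circ s=\id$.
\end{enumerate}
\end{lemma}

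\begin{proof}
Take distinct $a,b\in A'$. Merge them, adding up the weights of tuples that become equal. The optimum of the resulting structure against any $\sD$ is the least cost of a mapping from $\sA'$ to $\sD$ that identifies $a$ and $b$. This structure has fewer elements than $\sA'$, so it is not equivalent to $\sA'$. Hence for some $\sD_{ab}$ that least cost is strictly greater than $\opt(\sA',\sD_{ab})$. In other words, $\opt(\sA',\sD_{ab})$ is finite and every optimal mapping from $\sA'$ to $\sD_{ab}$ separates $a$ from $b$. Fix one such mapping $h_{ab}$, and let
\[
f^\sC(\by)=
\begin{cases}
\sum_{a\neq b}f^{\sD_{ab}}(h_{ab}(\by))&\text{if }(f,\by)\in\ptup{\sA'},\\
\infty&\text{otherwise.}
\end{cases}
\]
A mapping $g$ from $\sA'$ to $\sC$ has infinite cost unless it is a homomorphism from $\sA'$ to itself, in which case
\[
\cost_{\sA'\to\sC}(g)=\sum_{a\neq b}\cost_{\sA'\to\sD_{ab}}(h_{ab}\circ g).
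\]
The identity gives every summand its least possible value, which is finite. This proves~(a). It also shows that any optimal $g$ is a homomorphism for which every $h_{ab}\circ g$ is optimal, so that $g(a)\neq g(b)$ for all $a\neq b$. Thus $g$ is a permutation, and $g^{-1}$, being a power of $g$, is a homomorphism too.

For~(b), note that $h$ has the finite cost $\opt(\sA,\sC)=\opt(\sA',\sC)$. Lemma~\ref{lem:transfer} with $c(f,\bx)=f^\sC(h(\bx))$ gives a homomorphism $s_0$ from $\sA'$ to $\sA$ such that $g=h\circ s_0$ is an optimal mapping from $\sA'$ to $\sC$. Take $s=s_0\circ g^{-1}$.
\end{proof}

\section{Complexity of $\VCSP$}\label{sec:compl}

A class $\cC$ has \emph{bounded arity} if one constant bounds the arities of all symbols in its signatures. It has \emph{bounded treewidth modulo equivalence} if, for some constant $k$, each member is equivalent to a structure of treewidth at most $k$.

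\begin{theorem}[\textbf{Complexity classification}~\cite{CRZ}]\label{thm:main}
If FPT $\neq$ W[1], then for every recursively enumerable class $\cC$ of valued structures of bounded arity these statements are equivalent:
\begin{enumerate}[(1)]
\item $\VCSP$ is in PTIME.
\item $p$-$\VCSP$ is in FPT.
\item $\cC$ has bounded treewidth modulo equivalence.
\end{enumerate}
\end{theorem}

Clearly (1) implies (2). Proposition~\ref{prop:hard} gives (2) $\Rightarrow$ (3), and Proposition~\ref{prop:easy} gives (3) $\Rightarrow$ (1).

\subsection{Hardness}

\begin{proposition}\label{prop:hard}
Let $\cC$ be recursively enumerable, of arity at most $r$, and of unbounded treewidth modulo equivalence. If $p$-$\VCSP$ is in FPT, then FPT $=$ W[1].
\end{proposition}

\begin{proof}
We decide whether a graph $G$ has a $k$-clique. We may assume that $G$ has an edge.

\medskip\noindent\emph{The left-hand side.}
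We look for $\sA\in\cC$, structures $\sA'$ and $\sC$ with a common universe $A'$, and sets $Z_1,\dots,Z_k\subseteq A'$ such that
\begin{enumerate}[(i)]
\item $M:=\opt(\sA,\sC)$ is finite and Lemma~\ref{lem:core}(b) holds for $\sA,\sA',\sC$;
\item each $Z_i$ is non-empty and connected in $G(\sA')$, any two of these sets meet, and no element lies in three of them.
\end{enumerate}
Such objects exist. Indeed, the cores of members of $\cC$ have unbounded treewidth, so by Theorem~\ref{thm:grid} some $\sA\in\cC$ has a core $\sA'$ whose Gaifman graph has a grid minor $(V_{ij})_{i,j\leq k}$. Take $\sC$ from Lemma~\ref{lem:core} and $Z_i=\bigcup_j(V_{ij}\cup V_{ji})$, the union of row $i$ and column $i$.

Conditions (i) and (ii) do not require $\sA'\equiv\sA$, and can be checked by brute force. So enumerating all candidates finds suitable objects in time bounded by a computable function of $k$.

\medskip\noindent\emph{The right-hand side.}
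For $a\in A'$ let $I(a)=\{i\mid a\in Z_i\}$, a set of size at most two. Let $B$ consist of the pairs $(a,\varphi)$ where $a\in A'$ and $\varphi:I(a)\to V(G)$ sends distinct indices to adjacent vertices. Call two such functions \emph{compatible} if they agree wherever both are defined, and put
\[
f^\sB\big((a_1,\varphi_1),\dots,(a_m,\varphi_m)\big)=
\begin{cases}
f^\sC(a_1,\dots,a_m)&\text{if $\varphi_1,\dots,\varphi_m$ are pairwise compatible,}\\
\infty&\text{otherwise.}
\end{cases}
\]
Since $B$ has at most $|A'|\,|V(G)|^2$ elements, $\sB$ can be built in time $F(k)\cdot|G|^{O(r)}$ with $F$ computable. It therefore suffices to show that $G$ has a $k$-clique if and only if $\opt(\sA,\sB)\leq M$.

Suppose $\varphi:\{1,\dots,k\}\to V(G)$ lists a $k$-clique. Composing an optimal mapping from $\sA$ to $\sC$ with $a\mapsto(a,\varphi|_{I(a)})$ gives a mapping from $\sA$ to $\sB$ of cost $M$.

Conversely, let $h$ be a mapping from $\sA$ to $\sB$ of cost at most $M$, and let $\pi:B\to A'$ be the first projection. Applying $\pi$ does not increase costs, so $\pi\circ h$ is an optimal mapping from $\sA$ to $\sC$. By~(i) there is a homomorphism $s$ from $\sA'$ to $\sA$ with $\pi\circ h\circ s=\id$. Write $h(s(a))=(a,\varphi_a)$.

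If $a$ and $b$ are adjacent in $G(\sA')$, they occur in some $(f,\by)\in\ptup{\sA'}$. Then $(f,s(\by))$ is positive in $\sA$ and $h$ has finite cost, so $f^\sB(h(s(\by)))<\infty$. Hence $\varphi_a$ and $\varphi_b$ are compatible. As $Z_i$ is connected, $\varphi_a(i)$ is the same vertex $v_i$ for all $a\in Z_i$. For $i\neq j$, any $a\in Z_i\cap Z_j$ shows that $v_i$ and $v_j$ are adjacent. So $v_1,\dots,v_k$ form a $k$-clique.
\end{proof}

\subsection{Tractability}

Let $k\geq1$. A \emph{$k$-family} $\lambda$ on $\sA$ with values in $B$ consists of a probability distribution $\lambda_X$ on $B^X$ for each $X\subseteq A$ with $|X|\leq k$, and a probability distribution $\lambda_{f,\bx}$ on $B^{\Set(\bx)}$ for each $(f,\bx)\in\ptup{\sA}$. We require that the marginal of any of these distributions on a set $X$ of at most $k$ of its variables is $\lambda_X$. The cost of $\lambda$ is
\[
\sum_{(f,\bx)\in\ptup{\sA}}f^\sA(\bx)\,\Ex_{t\sim\lambda_{f,\bx}}\big[f^\sB(t(\bx))\big],
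\]
and $\sa(\sA,\sB)$ is the least cost of a $k$-family. This is level $k$ of the Sherali-Adams relaxation~\cite{SA}, as formulated in~\cite{CRZ}.

It is a linear program in the probabilities: those with an infinite coefficient are fixed to $0$, and the value is $\infty$ if the program is then infeasible. For fixed $k$ it has polynomial size, and so is solvable in polynomial time~\cite{Schrijver}. A mapping gives a $k$-family of point masses of the same cost, so $\sa(\sA,\sB)\leq\opt(\sA,\sB)$. Level $k$ is \emph{tight} for $\sA$ if equality holds for all $\sB$.

\begin{lemma}\label{lem:inv}
If $\sA\equiv\sA'$, then $\sa(\sA,\sB)=\sa(\sA',\sB)$ for all $\sB$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to turn a $k$-family $\lambda$ on $\sA$ of finite cost into a $k$-family $\mu$ on $\sA'$ of no greater cost. Let $s$ be given by Lemma~\ref{lem:transfer} for $c(f,\bx)=\Ex_{t\sim\lambda_{f,\bx}}[f^\sB(t(\bx))]$.

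Let $\mu_Y$ be the distribution of $t\circ s|_Y$ for $t\sim\lambda_{s(Y)}$. Let $\mu_{f,\by}$ be the distribution of $t\circ s|_{\Set(\by)}$ for $t\sim\lambda_{f,s(\by)}$. These are defined because $|s(Y)|\leq|Y|$ and $s$ is a homomorphism. Since $t\circ s|_Y$ depends only on $t|_{s(Y)}$, the condition on marginals passes from $\lambda$ to $\mu$. The costs of $\mu$ and $\lambda$ are the left and right sides of the inequality in Lemma~\ref{lem:transfer}.
\end{proof}

\begin{lemma}\label{lem:round}
If $\tw(\sA)\leq k-1$, then level $k$ is tight for $\sA$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a $k$-family, and root a tree decomposition of $G(\sA)$ with bags of size at most $k$. We sample $h:A\to B$ from the root down, so that $h|_X\sim\lambda_X$ for every bag $X$. The root bag is sampled directly. When we reach a bag $X$ with parent bag $Y$, the elements of $X$ already assigned are those of $X\cap Y$, and their values have distribution $\lambda_{X\cap Y}$. This is also the marginal of $\lambda_X$, so we can sample the rest of $X$ from $\lambda_X$ conditioned on these values.

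Every scope lies in a bag, so $h|_{\Set(\bx)}\sim\lambda_{\Set(\bx)}=\lambda_{f,\bx}$ for each positive tuple $(f,\bx)$. Thus the expected cost of $h$ is the cost of $\lambda$, and some outcome costs no more.
\end{proof}

\begin{proposition}\label{prop:easy}
If $\cC$ has bounded treewidth modulo equivalence, then $\VCSP$ is in PTIME.
\end{proposition}

\begin{proof}
Fix $k$ so that each $\sA\in\cC$ is equivalent to some $\sA'$ with $\tw(\sA')\leq k-1$. By Lemmas~\ref{lem:inv} and~\ref{lem:round},
\[
\sa(\sA,\sB)=\sa(\sA',\sB)=\opt(\sA',\sB)=\opt(\sA,\sB).
\]
The algorithm computes the first of these values, for which it does not need $\sA'$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Power of Sherali-Adams for $\VCSP$}\label{sec:sa}

Let $k\geq 1$. Following~\cite{CRZ}, a structure has \emph{treewidth modulo scopes} at most $k-1$ if its Gaifman graph has a tree decomposition in which every bag is a scope or has size at most $k$. It has \emph{overlap} at most $k$ if the scopes of any two distinct positive tuples share at most $k$ elements.

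\begin{theorem}[\textbf{Power of Sherali-Adams}~\cite{CRZ}]\label{thm:sa}
Let $\sA'$ be a core of $\sA$. Level $k$ is tight for $\sA$ exactly when $\sA'$ has treewidth modulo scopes at most $k-1$ and overlap at most $k$.
\end{theorem}

By Lemma~\ref{lem:inv}, we may assume throughout this section that $\sA=\sA'$. Call a scope \emph{large} if it has more than $k$ elements.

\subsection{Sufficiency}

Take a decomposition as in the definition, and contract the tree edges that join equal bags. By the bound on the overlap, each large scope comes from a single positive tuple, and adjacent bags share at most $k$ elements.

Given a $k$-family $\lambda$, attach to a bag $X$ the distribution $\lambda_X$ if $|X|\leq k$, and otherwise the distribution $\lambda_{f,\bx}$ of the tuple with scope $X$. Adjacent bags have the same marginal on their intersection, so we can sample $h$ as in Lemma~\ref{lem:round}. Every scope lies in a bag, and by the bound on the overlap a large scope must equal that bag. Hence $h|_{\Set(\bx)}\sim\lambda_{f,\bx}$ for all positive tuples, and the expected cost of $h$ is the cost of $\lambda$.

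\subsection{Necessity of bounded overlap}

A \emph{solution} of a $k$-family $\lambda$ with values in a finite set $D$ is a mapping $\varphi:A\to D$ such that $\varphi|_{\Set(\bx)}$ lies in the support of $\lambda_{f,\bx}$ for each positive tuple $(f,\bx)$. Both necessity proofs use the next lemma.

\begin{lemma}\label{lem:gap}
If some $k$-family $\lambda$ on the core $\sA$ has no solution, then level $k$ is not tight for~$\sA$.
\end{lemma}

\begin{proof}
Take $\sC$ from Lemma~\ref{lem:core} and let $M=\cost_{\sA\to\sC}(\id)=\opt(\sA,\sC)<\infty$. Define $\sB$ on $A\times D$ as follows. Put $f^\sB((x_1,t(x_1)),\dots,(x_m,t(x_m)))=f^\sC(\bx)$ whenever $(f,\bx)\in\ptup{\sA}$ and $t$ is in the support of $\lambda_{f,\bx}$, and let all other values be $\infty$. Replacing every local assignment $t$ by $a\mapsto(a,t(a))$ turns $\lambda$ into a $k$-family of cost $M$.

Suppose a mapping $h$ from $\sA$ to $\sB$ has cost at most $M$. Its first component is then an optimal mapping to $\sC$. So Lemma~\ref{lem:core}(b) gives a homomorphism $s$ from $\sA$ to itself with $h(s(a))=(a,\varphi(a))$ for some $\varphi:A\to D$. For each positive $(f,\bx)$, the tuple $(f,s(\bx))$ is positive, so $f^\sB(h(s(\bx)))<\infty$. This makes $\varphi$ a solution, a contradiction. Hence $\sa(\sA,\sB)\leq M<\opt(\sA,\sB)$.
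\end{proof}

Now suppose the scopes of two distinct positive tuples meet in a set $S$ with $|S|>k$. Take $D=\mathbb{F}_2$ and let all distributions be uniform, except that we condition on $\sum_{a\in S}t(a)=0$ for the first tuple and on $\sum_{a\in S}t(a)=1$ for the second. A set of size at most $k$ misses an element of $S$, so all marginals on such sets are uniform. This is a $k$-family with no solution, and Lemma~\ref{lem:gap} applies.

\subsection{Necessity of treewidth modulo scopes}

A \emph{bramble} in a graph is a family of non-empty connected vertex sets, any two of which meet or are joined by an edge. A set \emph{covers} the bramble if it meets every member. Seymour and Thomas~\cite{ST} proved that every graph has a tree decomposition with bags of size at most $k$ or a bramble that no set of size at most $k$ covers.

\begin{lemma}\label{lem:bramble}
Let $\cS$ be a set of cliques of a graph $H$, each of size greater than $k$, any two sharing at most $k$ vertices. Call a set \emph{good} if it belongs to $\cS$ or has size at most $k$. Then $H$ has a tree decomposition with good bags or a bramble with no good cover.
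\end{lemma}

\begin{proof}
We use induction on $|V(H)|$. The case $\cS=\emptyset$ is the Seymour--Thomas theorem. Otherwise fix $S\in\cS$, and for a component $K$ of $H-S$ let $N(K)\subseteq S$ be its neighbourhood.

If $|N(K)|>k$ for some $K$, then $K$ and the singletons of $N(K)$ form a bramble. A good cover would contain $N(K)$ and hence be $S$, but $S$ misses $K$.

Otherwise each $H_K=H[K\cup N(K)]$ is smaller than $H$, and we apply induction to it with the members of $\cS$ that it contains. If every $H_K$ has a decomposition, join a bag containing the clique $N(K)$, for each $K$, to a new bag $S$. If some $H_K$ has a bramble with no good cover, the same bramble works in $H$. Indeed, a clique not contained in $H_K$ misses $K$, and so meets $H_K$ in at most $|N(K)|\leq k$ vertices.
\end{proof}

It remains to treat a core $\sA$ with overlap at most $k$ whose treewidth modulo scopes exceeds $k-1$. Apply Lemma~\ref{lem:bramble} to $H=G(\sA)$ and the large scopes. Below, $X$ and $Y$ range over the scopes and the sets of size at most $k$; none of them covers the resulting bramble. The members of the bramble that miss $X$ all lie in one component $K_X$ of $H-X$, and $K_Y\subseteq K_X$ whenever $X\subseteq Y$. Fix $a_0\in K_\emptyset$. No single vertex covers the bramble, so $a_0$ is not isolated.

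For $z\in\mathbb{F}_2^{E(H)}$, let $z_a$ be the restriction of $z$ to the edges at $a$, and let $\partial z(a)\in\mathbb{F}_2$ be the sum of its entries. For $b\in K_\emptyset$ put
\[
W_b=\{z\mid\partial z=\mathbf{1}_{a_0}+\mathbf{1}_b\}.
\]
This set contains the indicator vector of any path from $a_0$ to $b$. Choose $b\in K_X$, draw $z$ uniformly from $W_b$, and let $\nu_X$ be the distribution of the assignment $(z_a)_{a\in X}$.

The choice of $b$ does not matter: adding the indicator vector of a path from $b$ to $b'$ inside $K_X$ maps $W_b$ bijectively to $W_{b'}$ and changes no $z_a$ with $a\in X$. For $X\subseteq Y$ we may therefore use the same $b\in K_Y$ for both sets, so $\nu_X$ is a marginal of $\nu_Y$. Thus $\lambda_X=\nu_X$ and $\lambda_{f,\bx}=\nu_{\Set(\bx)}$ define a $k$-family.

Suppose it has a solution $\varphi$. Each edge $\{a,a'\}$ lies in a scope, so $\varphi(a)$ and $\varphi(a')$ give it the same value. Hence there is a single $z$ with $z_a=\varphi(a)$ for all non-isolated $a$. Since $K_X$ is disjoint from $X$, we have $\partial z(a)=\mathbf{1}_{a_0}(a)$ for these $a$, and this holds trivially for isolated $a$. But $\sum_a\partial z(a)=0$, as each edge is counted twice. So there is no solution, and Lemma~\ref{lem:gap} completes the proof of Theorem~\ref{thm:sa}.

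\begin{remark}
As in~\cite{CRZ}, both lower bounds hold with finite-valued right-hand sides. In Proposition~\ref{prop:hard} and Lemma~\ref{lem:gap}, replace each $\infty$ in $\sB$ by a rational $N$ with $N\cdot f^\sA(\bx)>M$ for all positive tuples $(f,\bx)$. This changes neither the mappings of cost at most $M$ nor the cost of the family in Lemma~\ref{lem:gap}.
\end{remark}

\end{document}
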